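\documentclass[11pt]{iopart}
\usepackage{amssymb,amsfonts,bm,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{definition}[1][Definition.]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\spec}{\mathrm{spec}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The spin-Chern number without spectral gaps]{Disordered Quantum spin-Hall Insulators: The spin-Chern Number without Spectral Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spin-Chern number is a standard tool for charting the phases of disordered Quantum spin-Hall insulators. Its rigorous theory relies on a gap in the spectrum of $P\sigma_zP$, where $P$ is the Fermi projector, and simulations have suggested that this spin gap survives strong disorder. We show that it does not. In the Kane-Mele model with any non-zero Rashba coupling, the spin gap closes as soon as the disorder fills the energy gap at the Fermi level. We then prove that the invariant needs neither gap. Start from a spin-conserving model with the Fermi level in a mobility gap, at any disorder strength, or from a model with both gaps open, and perturb it by $\eps$ in root mean square. Then $P\sigma_zP$ is Anderson localized at all thresholds near zero outside a set of measure $\exp(-\eps^{-c})$, and the Chern numbers of its spectral projectors are integers equal to the unperturbed ones. If the spin-orbit hopping has a time-reversal symmetric random part, even an exponentially weak one, the threshold zero is itself covered. In that class the spin-Chern phases are open, and the invariant can change only where the Hamiltonian or $P\sigma_zP$ ceases to be localized.
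\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Quantum spin-Hall (QSH) insulator that conserves the spin $\sigma_z$ is a pair of Chern insulators \cite{Haldane,KM}. Its behavior under strong disorder is then described by the non-commutative theory of the Chern number \cite{BES,AG,RS}, which requires only that the states at the Fermi level be localized. Real samples do not conserve spin, and the spin-Chern number was introduced to deal with this \cite{Sheng}. In the form given by Prodan \cite{Prodan09}, one splits the Fermi projector $P$ according to the sign of $P\sigma_zP$ and computes the Chern numbers of the two parts $P^\pm$.

Ref.~\cite{Prodan11} proves the quantization and invariance of this number when both the Hamiltonian and $P\sigma_zP$ have a spectral gap. For strong disorder the statement there is conditional: quantization holds \emph{if} $P\sigma_zP$ is localized near the origin. Whether this follows from localization at the Fermi level is left open. The simulations in Ref.~\cite{Prodan11} show a spin gap even after the energy gap has filled, and later work took the persistence of this gap as known for time-reversal symmetric models \cite{Xu}.

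To our knowledge, all later rigorous constructions use at least one of the gaps. Schulz-Baldes \cite{SB13} and Doll and Schulz-Baldes \cite{DS} work with an energy gap and a commutator $[H,\sigma_z]$ that is small in operator norm. A remark in Ref.~\cite{SB13} anticipates the localized regime, without proof. Ref.~\cite{SB15} identifies the parity of the spin-Chern number with the ${\bm Z}_2$ index in a mobility gap, but assumes the spin gap. The ${\bm Z}_2$ index is known to be stable in a mobility gap \cite{BSS}, but it retains only that parity. On the physical side, Xu et al \cite{Xu} observed that $[P,\sigma_z]$ is small \emph{on average} at weak spin mixing, and argued heuristically that $P\sigma_zP$ should then be gapped or localized near zero. Numerical studies of this spin mobility gap can be found in Refs.~\cite{Shulman,Tyner}.

This paper establishes two facts. First, the spin gap seen in the simulations is absent in the infinite system (Proposition~\ref{NoGap}). The existing theory therefore does not reach the strongly disordered Kane-Mele model, however small the Rashba coupling. Second, the spin-Chern number is nevertheless quantized and stable (Theorems~\ref{Main} and \ref{Inv}). The perturbations we allow are small only in root mean square, and they may close both gaps.

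The limits of the result should be stated at once. We prove stability around a localized reference model, and do not determine the whole phase diagram. For purely scalar disorder we split $P\sigma_zP$ at all thresholds outside a very small set, and we do not prove that zero avoids this set. An example shows that it need not. To reach the threshold zero we use a random part in the spin-orbit hopping.

The difficulty is that $P\sigma_zP$ is not a random Schr\"odinger operator. Each of its matrix elements depends on the whole disorder configuration, and the dependence is neither monotone nor continuous. Our multiscale argument therefore works directly in infinite volume. It borrows the induction on scales from Refs.~\cite{FS,vDK}, and fractional moments, two-sided decoupling and resampling from Refs.~\cite{AM,ASFH,AENSS}. The Wegner estimate is replaced in two ways. One is the familiar device of discarding a small set of spectral parameters. The other is an average over local spin rotations, which exploits time-reversal symmetry.

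\section{The spin-Chern number: A brief account}

The Hilbert space is $\ell^2({\bm Z}^2)\otimes{\bm C}^n\otimes{\bm C}^2$, the last factor being the spin, and $\sigma$ stands for $\sigma_z$. We write $|x|$ for the maximum norm and $\langle x\rangle=1+|x|$. The $2n\times2n$ block of an operator between the cells $x$ and $y$ is $X(x,y)$. An \emph{orbital} is a pair $a=(x,\alpha)$ with $1\le\alpha\le n$, and $X(a,b)$ is a $2\times2$ spin block. The time reversal $T$ is $i\sigma_y$ times complex conjugation. The $2\times2$ matrices that commute with $T$ are the quaternions, the real combinations of $1,i\sigma_x,i\sigma_y,i\sigma_z$.

The disorder $\omega=(\omega_x)_{x\in{\bm Z}^2}$ consists of independent, identically distributed variables. A random operator is covariant if translating it amounts to translating $\omega$. For such operators we put
\begin{equation}
{\cal T}(X)=\E\,\mathrm{tr}\,X(0,0),\qquad \|X\|_2={\cal T}(X^*X)^{1/2}.
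\end{equation}
Note that $\E\|X(x,y)\|^2\le\|X\|_2^2$. The Chern number of a covariant projector is
\begin{equation}\label{Chern}
\Ch(\Pi)=-2\pi i\sum_{u,v}(u_1v_2-u_2v_1)\,\E\,\mathrm{tr}\{\Pi(0,u)\Pi(u,v)\Pi(v,0)\}.
\end{equation}
We use the theorem of Bellissard, van Elst and Schulz-Baldes \cite{BES,Prodan11}: if $\sum_u|u|^2\E\|\Pi(0,u)\|^2<\infty$, then $\Ch(\Pi)$ is an integer.

\begin{definition}
Fix $n$, $B$ and $R$. A \emph{model} is a covariant self-adjoint operator $H$ with $\|H\|\le B$, such that $H(x,y)$ vanishes for $|x-y|>R$ and depends only on the $\omega_u$ with $|u-x|\le R$.
\end{definition}

\noindent We absorb the Fermi level into $H$, so that $P=\chi(H<0)$. To discard the empty states we move them to the eigenvalue 2, and set
\begin{equation}
M=P\sigma P+2(1-P),\qquad P^-_\theta=\chi(M<\theta),\qquad P^+_\theta=P-P^-_\theta,
\end{equation}
for a threshold $\theta\in[-1,1]$. The spin-Chern number of Refs.~\cite{Prodan09,Prodan11} is
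\begin{equation}
C_s=\frac12\big(\Ch(P_0^+)-\Ch(P_0^-)\big).
\end{equation}
When $M$ has a gap around zero, every $\theta$ in the gap gives the same projectors. If $H$ commutes with $T$ and $0$ is not an eigenvalue of $M$, then $T$ exchanges $P_0^\pm$ and $C_s=\Ch(P_0^+)$.

\begin{definition}
A covariant self-adjoint operator $X$ is \emph{localized at} $\theta$ if, for some $\tau,\gamma\in(0,1]$ and $C,\mu>0$,
\begin{equation}\label{Loc}
\sup_{0<|\eta|\le1}\E\|(X-\theta-i\eta)^{-1}(x,y)\|^\tau\le Ce^{-\mu|x-y|^\gamma}.
\end{equation}
\end{definition}

\noindent For $\gamma=1$ this is the Aizenman-Molchanov condition \cite{AM}, the usual definition of a mobility gap. We shall use two regularity conditions on the disorder, with a constant $K\ge1$.

\begin{description}
\item[(W$_K$)] $H=h+\sum_{x,j}v_{x,j}\Pi_{x,j}$, where for each $x$ the $\Pi_{x,j}$ are fixed orthogonal projectors that add up to the identity of the cell $x$. The $v_{x,j}\in[-B,B]$ are independent of each other and of $h$, with densities at most $K$.
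\item[(SO$_K$)] $H$ commutes with $T$. There is a fixed set of bonds $\{a,b\}$, $a\ne b$, of range at most $R$, outside of which the hopping $H(a,b)$ vanishes. On these bonds the quaternions $H(a,b)$ are independent of each other and of the blocks $H(a,a)$, with densities at most $K$ on ${\bm R}^4$.
\end{description}

\section{The Kane-Mele model}

\subsection{The clean limit}

Let ${\bm\delta}_1=(1,0)$ and ${\bm\delta}_{2,3}=(-\frac12,\pm\frac{\sqrt3}2)$ be the nearest-neighbor vectors of the honeycomb lattice. The Kane-Mele Hamiltonian $H_{\rm KM}$ without sublattice asymmetry \cite{KM}, the case simulated in the QSH phase in Ref.~\cite{Prodan11}, has the Bloch matrices
\begin{equation}
\hat H({\bm k})=\left(\begin{array}{cc}g({\bm k})\sigma_z&d({\bm k})\\ d({\bm k})^*&-g({\bm k})\sigma_z\end{array}\right),
\end{equation}
where, with $j$ taken modulo 3,
\begin{eqnarray}
d({\bm k})=\sum_je^{i{\bm k}\cdot{\bm\delta}_j}\Big(1+\frac{i\lambda}2({\bm e}_z\times{\bm\delta}_j)\cdot{\bm\sigma}\Big),\\
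g({\bm k})=\lambda_{\rm SO}\sum_j\sin{\bm k}\cdot({\bm\delta}_j-{\bm\delta}_{j+1}).
\end{eqnarray}
Here $\lambda$ is the Rashba coupling. For $\lambda=0$ and $\lambda_{\rm SO}\neq0$ we have two Haldane models, gapped at zero energy, with Chern numbers $\pm1$ \cite{Haldane}. The energy gap, the spin gap and the value $|C_s|=1$ persist for small $\lambda$ \cite{Prodan09}.

\subsection{The model with disorder}

We consider
\begin{equation}\label{KMdis}
H=H_{\rm KM}+V+W'Y-E_F .
\end{equation}
The scalar potential $V$ takes independent values, either on the sites or on the unit cells, with a bounded density whose support is $[-W/2,W/2]$. The self-adjoint operator $Y$ is independent of $V$. It puts on each first and second neighbor bond an independent quaternion, uniformly distributed in the unit ball. Condition (W$_K$) always holds. If $W'>0$, then (SO$_K$) holds with $K$ of order $W'^{-4}$. The case $W'=0$ is the usual model.

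\begin{proposition}\label{NoGap}
Let $\lambda\ne0$, $W'\ge0$ and $\dist(E_F,\spec\,H_{\rm KM})<W/2$. Then, with probability one, $0$ belongs to the spectra of both $H$ and $M$.
\end{proposition}

\noindent The idea is that the sample contains large regions which look like a clean metal with spin-split bands, and in such a metal a symmetry forces zero modes of $P\sigma P$.

\proof
For ${\bm k}=(\kappa,0)$ and $w=e^{3i\kappa/2}$ we have $g=0$ and
\begin{equation}\label{Line}
d=e^{-i\kappa/2}\Big(w+2+\frac{i\lambda}2(w-1)\sigma_y\Big).
\end{equation}
The squared singular values of $d$ differ by $6|\lambda\,\mathrm{Im}\,w|$, and both are near 9 for small $\kappa$. Hence $\hat H({\bm k})$ has four distinct eigenvalues at some ${\bm k}$. Its discriminant is real analytic, so this holds on a dense set.

Choose such a ${\bm k}$ with an eigenvalue at distance less than $W/2$ from $E_F$. By placing $E_F-v$ slightly below or slightly above this eigenvalue, we find an open interval of $v\in(-W/2,W/2)$ for which $\hat H({\bm k})$ has an odd number of eigenvalues below $E_F-v$ and none equal to it. Take $v$ in this interval such that $0$ is not an eigenvalue of $H_v=H_{\rm KM}+v-E_F$. The Fermi projector $\hat P_v({\bm k})$ of $H_v$ then has odd rank on an open set of ${\bm k}$.

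Let $J$ be the product of the sublattice exchange, $\sigma_x$ and complex conjugation. Conjugation by the last two factors fixes $\sigma_x$ and $\sigma_y$, and reverses $\sigma_z$ and $i$. It thus sends $d$ to $d^*$ and $g\sigma_z$ to $-g\sigma_z$. So $J$ commutes with $\hat H({\bm k})$ and anticommutes with $\sigma$. The spectrum of $\hat P_v\sigma\hat P_v$ on the range of $\hat P_v({\bm k})$ is therefore symmetric about zero, and contains zero when the rank is odd. Hence $0\in\spec\,M_v$, and also $0\in\spec\,H_v$ if $v$ is chosen with $E_F-v$ in the spectrum of $H_{\rm KM}$, which is possible separately by hypothesis.

By independence, almost every $\omega$ has, for each $v\in[-W/2,W/2]$, a sequence of translates along which $H\to H_v$ strongly. When $0$ is not an eigenvalue of $H_v$, also $P\to P_v$ and $M\to M_v$ strongly. Translations do not change spectra, and a fixed spectral gap survives strong limits. Both claims follow.\qed

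\medskip
Setting $w=-1$ in Eq.~\ref{Line} shows that $\sqrt{1+\lambda^2}$ is in the clean spectrum. At $E_F=0$ the Proposition thus applies whenever $W>2\sqrt{1+\lambda^2}$. This includes the values $\lambda=0.3$, $W\ge3$ used in Ref.~\cite{Prodan11}.

\section{The spin-Chern number for strongly disordered systems}

\subsection{Quantization and stability}

Quantities that belong to a reference model $H^0$ carry the superscript $0$.

\begin{theorem}\label{Main}
Let the model $H^0$ be localized at $0$. Let $M^0$ be localized at all points of an interval $I\subset[-1,1]$, possibly a single point, with uniform constants. There are $c,\gamma,\eps_0>0$ with the following property. Suppose that $0<\eps\le\eps_0$ and that the model $H$ satisfies (W$_K$), with
\begin{equation}
\|H-H^0\|_2\le\eps,\qquad K\le\exp(\eps^{-c}).
\end{equation}
Then:

\noindent i) $H$ is localized at $0$.

\noindent ii) For all $\theta\in I$ outside a non-random set of Lebesgue measure at most $\exp(-\eps^{-c})$, the operator $M$ is localized at $\theta$, almost surely $\theta$ is not an eigenvalue of $M$, and
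\begin{eqnarray}
\E\|P^\pm_\theta(x,y)\|\le\eps^{-1}\exp(-\eps|x-y|^\gamma),\label{Decay}\\
\Ch(P_\theta^\pm)=\Ch(P_\theta^{0,\pm})\in{\bm Z}.\label{Quant}
\end{eqnarray}

\noindent iii) If $0\in I$ and (SO$_K$) also holds, the conclusions of ii) hold at $\theta=0$. In particular $C_s$ is an integer and equals $C_s^0$.
\end{theorem}

\noindent By Lemmas~\ref{Gap} and \ref{Proj} below, the hypothesis on $M^0$ holds whenever $I$ is a compact interval inside a spectral gap of $M^0$. Two cases are of main interest. If $H^0$ conserves spin, then $\spec\,M^0\subset\{-1,1,2\}$ and we can take $I=[-\frac12,\frac12]$. A mobility gap of $H^0$ is then the only assumption on the reference. If $H^0$ is in the weak disorder regime of Ref.~\cite{Prodan11}, with both gaps open, the hypotheses hold at any Rashba coupling. Parts i) and ii) do not use time-reversal symmetry.

The proof applies one stability statement twice, first to $H$ and then to $M$. The first application shows that $P$, and hence $M$, depends only weakly on distant disorder. This is what makes the second application possible.

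\subsection{A calculus for decaying random kernels}

To allow for an exponentially large $K$, we keep track of one parameter $L\ge2$. The letters $C\ge1$ and $\gamma\in(0,1]$ denote constants that may change from line to line but never depend on $L$. The constants in a conclusion depend only on those in the hypotheses.

For a family of random matrices $\xi$ and associated numbers $r\ge0$, we write $\xi\prec r$ if there is one exponent $t\in[L^{-C},1]$ such that, throughout the family,
\begin{equation}\label{Prec}
\E\|\xi\|^t\le L^C\exp(-r^\gamma/L^C).
\end{equation}

\begin{definition}
A random operator $X$ is \emph{decaying} if $X(x,y)\prec|x-y|$. It is \emph{tame} if $\E\|X(x,y)\|^t\le(L\langle x-y\rangle)^C$ for some $t\in[L^{-C},1]$. It is \emph{local} if it is covariant and decaying, $\|X\|\le C$, and
\begin{equation}\label{Local}
(X_\omega-X_{\omega'})(x,y)\prec\dist(x,\Lambda^c)
\end{equation}
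for all boxes $\Lambda$. Here $\omega'$ equals $\omega$ in $\Lambda$ and is resampled independently outside.
\end{definition}

\noindent Every model is local. At fixed $L$, being localized at $\theta$ means that the resolvent at $\theta+i\eta$ is decaying, uniformly in $0<|\eta|\le1$.

By Jensen's inequality, $t$ can be lowered to any other value $\ge L^{-C}$. If $\|\xi\|\le C$, one can take $t=1$. A prefactor $(L\langle r\rangle)^C$ in Eq.~\ref{Prec} can be absorbed into the constants. Sums and products are handled by
\begin{eqnarray}
\E\Big\|\sum_j\xi_j\Big\|^t\le\sum_j\E\|\xi_j\|^t,\qquad \E\|\xi_1\cdots\xi_k\|^t\le\prod_j(\E\|\xi_j\|^{kt})^{1/k},\label{Rules}\\
\sum_{u}\langle u\rangle^C\exp(-|u|^\gamma/L^C)\le L^{C'}.\label{Sum}
\end{eqnarray}
In particular, sums and products of decaying operators are decaying. Products of local operators are local. To see this, write $XZ-X'Z'=(X-X')Z+X'(Z-Z')$, where primes refer to $\omega'$, and let $\rho=\dist(x,\Lambda^c)$. In the sum $\sum_uX'(x,u)(Z-Z')(u,y)$, either $|u-x|\ge\rho/2$ or $\dist(u,\Lambda^c)\ge\rho/2$. The other term is controlled directly by Eq.~\ref{Local} and the decay of $Z$.

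In the rest of this Section, $X$ and $X^0$ are covariant and self-adjoint with norms at most $C$, and $\theta\in[-1,1]$. We write $G(z)=(X-z)^{-1}$, $\Pi=\chi(X<\theta)$, and similarly for $X^0$.

\begin{lemma}\label{Gap}
If $X$ is decaying, $|z|\le C$ and $\dist(z,\spec\,X)\ge1/C$ almost surely, then $G(z)$ is decaying.
\end{lemma}

\proof
For a small constant $\kappa>0$, the operator $Q=1-\kappa(X-\bar z)(X-z)$ is decaying and obeys $0\le Q\le q$ with a constant $q<1$. Moreover $G(z)=\kappa(X-\bar z)\sum_{j\ge0}Q^j$. Let $r=|x-y|\ge1$. The terms with $j\ge\sqrt r$ add up to at most $Cq^{\sqrt r}$ in norm. For $j<\sqrt r$, let $m=\lfloor\sqrt r\rfloor$ and let $\chi_l$ project on the box of radius $lm$ around $x$. Insert $\chi_l+(1-\chi_l)$ after the $l$-th factor of $Q^j$, successively for $l=1,\ldots,j$. Since $jm<r$, we get
\begin{equation}
\|Q^j(x,y)\|\le\sum_{l=1}^j\|\chi_{l-1}Q(1-\chi_l)\|.
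\end{equation}
Each term involves only blocks $Q(u,v)$ with $|u-x|\le r$ and $|u-v|>m$. So $\sum_jQ^j$ is decaying, by Eqs.~\ref{Rules} and \ref{Sum}.\qed

\begin{lemma}\label{Proj}
Suppose that $X$ is decaying and that $G(\theta+i\eta)$ is decaying, uniformly in $0<|\eta|\le1$, with exponent $t$. Then
\begin{equation}\label{DOS}
{\cal T}\big(\chi(|X-\theta|\le\eta)\big)\le L^C\eta^t\qquad(0<\eta\le1),
\end{equation}
almost surely $\theta$ is not an eigenvalue, and $\Pi$ is decaying. If $X$ is local, so is $\Pi$.
\end{lemma}

\proof
We follow the contour argument of Ref.~\cite{AG}. For $G=G(\theta+i\eta)$, the bound $\|G\|\le1/|\eta|$ gives
\begin{equation}\label{First}
\E\|G(x,y)\|\le|\eta|^{t-1}\,\E\|G(x,y)\|^t.
\end{equation}
Together with $\chi(|X-\theta|\le\eta)\le2\eta\,\mathrm{Im}\,G$, this proves Eq.~\ref{DOS}. Letting $\eta\to0$ and using covariance excludes the eigenvalue.

Now $\Pi=-\frac1{2\pi i}\oint G(z)dz$, as a strongly convergent improper integral over a rectangle. One side is the segment from $\theta-i$ to $\theta+i$, and the other three stay at distance at least 1 from the spectrum. On the first side we use Eq.~\ref{First} and $\int_0^1\eta^{t-1}d\eta=1/t\le L^C$. On the others we use Lemma~\ref{Gap}. Thus $\Pi$ is decaying.

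If $X$ is local, write
\begin{equation}
(G-G')(x,y)=\sum_{u,v}G(x,u)\,(X'-X)(u,v)\,G'(v,y).
\end{equation}
The outer factors are decaying and control the two sums. Splitting according to whether $|u-x|\ge\frac12\dist(x,\Lambda^c)$ shows that the result is $\prec\dist(x,\Lambda^c)$. The same contour integration proves Eq.~\ref{Local} for $\Pi$.\qed

\begin{lemma}\label{Compare}
i) If $X^0$ is decaying and localized at $\theta$, with constants independent of $L$, then $\|\Pi-\Pi^0\|_2\le C\|X-X^0\|_2^{1/C}$.

\noindent ii) Any two decaying covariant projectors $\Pi,\Pi^0$ have integer Chern numbers, and $|\Ch(\Pi)-\Ch(\Pi^0)|\le L^C\|\Pi-\Pi^0\|_2^{1/2}$.
\end{lemma}

\proof
i) Put $S=\chi(X^0\ge\theta+\eta)$. Differentiating $e^{s(X-\theta)}\Pi Se^{-s(X^0-\theta)}$ in $s$ gives
\begin{equation}
\Pi S=-\int_0^\infty e^{s(X-\theta)}\Pi\,(X-X^0)\,Se^{-s(X^0-\theta)}ds,
\end{equation}
so $\|\Pi S\|_2\le\|X-X^0\|_2/\eta$. By Eq.~\ref{DOS} for $X^0$, with $L=2$,
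\begin{equation}
\|\Pi(1-\Pi^0)\|_2\le\|X-X^0\|_2/\eta+C\eta^{1/C}.
\end{equation}
The same bound holds for $(1-\Pi)\Pi^0$. We may assume $0<\|X-X^0\|_2\le1$, and we take $\eta=\|X-X^0\|_2^{1/2}$.

ii) Integrality is the theorem quoted after Eq.~\ref{Chern}. For fixed $u,v$, the expectations in Eq.~\ref{Chern} for the two projectors differ by at most $C\|\Pi-\Pi^0\|_2$. Each is also bounded by $L^C\exp(-\max(|u|,|v|)^\gamma/L^C)$. Take the geometric mean of the two bounds and sum.\qed

\subsection{A priori bounds}

We need a classical fact on Cauchy transforms (see Ref.~\cite{Garnett}, Chapter III). For a finite complex measure $\nu$ on the line, the set of $\theta$ where $\sup_{\eta\ne0}|\int(s-\theta-i\eta)^{-1}d\nu(s)|>Z$ has measure at most $C\|\nu\|/Z$. Hence the square root of this supremum has integral at most $C\|\nu\|^{1/2}$ over a fixed bounded interval.

\begin{lemma}\label{Apriori}
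Let $K\le e^L$. The following resolvents are tame, uniformly in $0<|\eta|\le1$:

\noindent i) $(H-i\eta)^{-1}$, if (W$_K$) holds;

\noindent ii) $(M-\theta-i\eta)^{-1}$, for $\theta\in[-1,1]$ outside a set of measure at most $Ce^{-2L}$;

\noindent iii) $(M-i\eta)^{-1}$, if (SO$_K$) holds.
\end{lemma}

\proof
By Jensen's inequality it suffices to bound the moment of order $\frac12$ or $1$ of each block by $e^{CL}\langle x-y\rangle^3$.

i) This is the standard bound \cite{AM,AENSS}. The compression of the resolvent to the range of two of the projectors is $(v_1\Pi_1+v_2\Pi_2+\Sigma)^{-1}$. Here $\Sigma$ does not depend on $v_1,v_2$ and has definite imaginary part. At fixed $v_1-v_2$, the matrix elements are Cauchy transforms in $(v_1+v_2)/2$ of measures with bounded mass. So the moment of order $\frac12$ is at most $CK^2$. A single projector is treated in the same way.

ii) By the spectral theorem and the fact just quoted, the function
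\begin{equation}
\Phi(\theta)=\sum_x\langle x\rangle^{-3}\,\E\sup_{\eta\ne0}\|(M-\theta-i\eta)^{-1}(0,x)\|^{1/2}
\end{equation}
has integral at most $C$ over $[-1,1]$. Discard the set where $\Phi>e^{2L}$.

iii) We may take $\eta>0$. For an on-site operator $N$ with $N^*=-N$, let
\begin{equation}
{\cal R}_N=\lim_{\kappa\to\infty}\big(\eta+N+\kappa(1-P)\big)^{-1}.
\end{equation}
This is the inverse of $\eta+PNP$ on the range of $P$, extended by zero. Since $(M-i\eta)^{-1}=i{\cal R}_{i\sigma}+(2-i\eta)^{-1}(1-P)$, we must bound ${\cal R}_{i\sigma}(a,b)$.

Condition on all data except the amplitudes of the boundedly many bonds that touch $a$ or $b$. The conditional expectation is at most $K^C$ times the Lebesgue integral over a product of balls of radius $B$. Conjugating $H$ by $SU(2)$ rotations at $a$ and $b$ preserves this domain and its measure. It changes no other data, because the blocks $H(a,a)$ are Hermitian quaternions, hence real scalars. We may thus average the integrand over the rotations. For the norm of the $(a,b)$ block, this is the same as keeping $P$ fixed and replacing $i\sigma$ at $a$ and $b$ by independent uniform points $n_a,n_b$ on the sphere of imaginary unit quaternions. We claim that, for every $P$ commuting with $T$, the average of $\|{\cal R}_N(a,b)\|$ is at most 16.

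Fix $\kappa$ and let $a\ne b$. The operator $\eta+N+\kappa(1-P)$ commutes with $T$ and has positive real part. By the Schur complement formula, the compression of its inverse to the two orbitals is
\begin{equation}
\left(\begin{array}{cc}r_{11}&r_{12}\\ r_{21}&r_{22}\end{array}\right)=\left(\begin{array}{cc}q_{11}&q_{12}\\ q_{21}&q_{22}\end{array}\right)^{-1}.
\end{equation}
All entries are quaternions, the matrix $(q_{ij})$ has positive real part, and $q_{11}-n_a$, $q_{22}-n_b$, $q_{12}$, $q_{21}$ do not depend on $n_a,n_b$. With $\rho=|q_{11}q_{22}|^{1/2}$, positivity gives $|q_{12}+\bar q_{21}|\le2\rho$. Moreover
\begin{equation}
r_{11}=(q_{11}-q_{12}q_{22}^{-1}q_{21})^{-1},\qquad r_{12}=-r_{11}q_{12}q_{22}^{-1}=-q_{11}^{-1}q_{12}r_{22}.
\end{equation}
If $|q_{12}|\le4\rho$, multiplying the two expressions for $r_{12}$ gives $|r_{12}|^2\le16|r_{11}||r_{22}|$. If $|q_{12}|>4\rho$, then $|q_{21}|>2\rho$, so $|q_{12}q_{22}^{-1}q_{21}|>8|q_{11}|$. In that case $|r_{11}|\le2|q_{22}|/|q_{12}q_{21}|$, and $|r_{12}|\le2/|q_{21}|\le1/\rho$. In both cases
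\begin{equation}
|r_{12}|\le4\big(|r_{11}|+|r_{22}|+|q_{11}|^{-1}+|q_{22}|^{-1}\big).
\end{equation}
Each of the four terms has the form $|n-p|^{-1}$, where $n$ is $n_a$ or $n_b$ and the quaternion $p$ does not depend on $n$. Now $|n-p|\ge|n-\mathrm{Im}\,p|$, and by Newton's theorem the average of $|n-\mathrm{Im}\,p|^{-1}$ over the unit sphere is at most 1. The case $a=b$ involves just one such term. Fatou's lemma as $\kappa\to\infty$ proves the claim, and so $\E\|(M-i\eta)^{-1}(x,y)\|\le CK^C$.\qed

\subsection{Stability of localization}

The next Lemma carries the multiscale analysis. Its proof is deferred to Section~\ref{MSAproof}.

\begin{lemma}\label{MSA}
Let $X$ be local, $z\notin{\bm R}$, and $G=G(z)$ tame. Suppose that $G=F+DG$, where $F$ and $D$ are almost surely bounded and decaying, and that
\begin{equation}\label{Small}
\mathbb P(\|D(x,y)\|>\delta)\le\delta\qquad\mbox{for all }x,y.
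\end{equation}
There is a constant $C$ such that, if $\delta\le L^{-C}$, then $G$ is decaying. The constants do not depend on $z$ except through the hypotheses.
\end{lemma}

\begin{proposition}\label{Stab}
Let $X^0$ be decaying and localized at $\theta$, with constants independent of $L$. Let $X$ be local, with $G(\theta+i\eta)$ tame uniformly in $0<|\eta|\le1$. There is a constant $C$ such that, if $\|X-X^0\|_2\le L^{-C}$, then $G(\theta+i\eta)$ is decaying uniformly in $\eta$, and $\Pi$ is local.
\end{proposition}

\proof
The resolvent identity reads $G=F+DG$, with $F=G^0$ and $D=G^0(X^0-X)$. Both are decaying. Let $\tau$ be the exponent in Eq.~\ref{Loc} for $X^0$. By Eq.~\ref{Rules},
\begin{eqnarray}
\E\|D(x,y)\|^{\tau/2}&\le&\sum_u\big(\E\|G^0(x,u)\|^\tau\,\E\|(X^0-X)(u,y)\|^\tau\big)^{1/2}\nonumber\\
&\le&C\|X-X^0\|_2^{\tau/2}.
\end{eqnarray}
Markov's inequality gives Eq.~\ref{Small} with $\delta=C\|X-X^0\|_2^{\tau/4}$. Apply Lemmas~\ref{MSA} and \ref{Proj}.\qed

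\medskip\noindent{\it Proof of Theorem~\ref{Main}.}
Put $L=\eps^{-c}$, so that $K\le e^L$. We shall impose finitely many inequalities of the form $C\eps^{1/C}\le L^{-C}$, together with a lower bound on $L$. They all hold if first $c$ and then $\eps_0$ are chosen small.

By Lemma~\ref{Proj} with $L=2$, the operators $P^0$, $M^0$ and $P_\theta^{0,\pm}$, $\theta\in I$, are decaying with fixed constants. By Lemma~\ref{Apriori} i), Proposition~\ref{Stab} applies to $H$ and $H^0$ at the point $0$. This proves i) and shows that $P$ is local. Hence $M$ is local, and Lemma~\ref{Compare} i) gives
\begin{equation}\label{MM0}
\|M-M^0\|_2\le4\|P-P^0\|_2\le C\eps^{1/C}.
\end{equation}

Let $\theta\in I$ lie outside the set of Lemma~\ref{Apriori} ii), whose measure is at most $Ce^{-2L}\le e^{-L}$. Under (SO$_K$), Lemma~\ref{Apriori} iii) allows $\theta=0$ as well. Proposition~\ref{Stab} now applies to $M$ and $M^0$ at $\theta$. So $M$ is localized at $\theta$, which is almost surely not an eigenvalue, and $P_\theta^-$ and $P_\theta^+=P-P_\theta^-$ are decaying. These are bounded, so Eq.~\ref{Prec} holds with $t=1$. This gives Eq.~\ref{Decay}, because $L^C\le\eps^{-1}$.

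Finally, Lemma~\ref{Compare} i) and Eq.~\ref{MM0} give $\|P^\pm_\theta-P^{0,\pm}_\theta\|_2\le C\eps^{1/C}$. By Lemma~\ref{Compare} ii), the two sides of Eq.~\ref{Quant} are integers that differ by at most $L^C\eps^{1/C}<1$.\qed

\subsection{Proof of Lemma~\ref{MSA}}\label{MSAproof}

There are three steps. Resampling the disorder around $x$ and around $y$ bounds $G(x,y)$ by two independent resolvents at shorter distances. A Neumann series in $D$ gives a bound at one initial scale. An induction then joins the two estimates. Fix $t\ge L^{-C}$ so small that $5t$ is below all exponents in the hypotheses, and put
\begin{equation}
a(r)=\sup_{|x-y|=r}\E\|G(x,y)\|^t.
\end{equation}

\noindent{\it Step 1: the recursion.} Let $|x-y|=r\ge12$. Let $\chi'$ and $\chi''$ project on the disjoint boxes of radius $r/3$ around $x$ and $y$. Let $\omega'$ equal $\omega$ on the first box and $\omega''$ equal $\omega$ on the second, with two independent resamplings elsewhere. The resolvents $G'$ and $G''$ are then independent, and each has the law of $G$. With
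\begin{equation}
\Gamma'=X'\chi'-\chi'X,\qquad\Gamma''=\chi''X''-X\chi'',
\end{equation}
we have the identities
\begin{equation}\label{Geo}
G'\Gamma'G=\chi'G-G'\chi',\qquad G\Gamma''G''=G\chi''-\chi''G''.
\end{equation}

Write $\Gamma'=\Gamma_1'+\Gamma_2'$, where $\Gamma_1'$ keeps the blocks with both indices in the shell $r/4\le|u-x|\le5r/12$. We claim that
\begin{equation}\label{Gamma2}
\Gamma_2'(u,v)\prec r+|u-x|+|v-x|.
\end{equation}
If $u$ and $v$ are both outside the box, the block vanishes. If both are inside, it equals $(X'-X)(u,v)$, and one index is at distance at least $r/12$ from the complement of the box. Then Eq.~\ref{Local} and self-adjointness apply. If exactly one is inside, then $|u-v|\ge r/12$, and the right side of Eq.~\ref{Gamma2} is at most $21|u-v|$. Then the decay of $X$ applies. We split $\Gamma''$ in the same way around $y$.

The shell around $x$ does not meet the box around $y$. Using the two identities of Eq.~\ref{Geo} in turn, we obtain
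\begin{equation}
G(x,y)=\big(G'\Gamma_1'G\Gamma_1''G''+G'\Gamma_1'G\Gamma_2''G''+G'\Gamma_2'G\big)(x,y).
\end{equation}
By tameness and Eqs.~\ref{Rules}, \ref{Sum} and \ref{Gamma2}, the last two terms are $\prec r$, with exponent $t$. The first is a sum of at most $Cr^8$ terms, each bounded by $C\xi'\xi\xi''$. Here $\xi'=\|G'(x,u)\|$ and $\xi''=\|G''(v,y)\|$ with $u,v$ in the respective shells, and $\xi$ is the norm of a block of $G$ at distance at most $2r$. H\"older's inequality and independence give
\begin{eqnarray}
\E(\xi'\xi\xi'')^t\le\big(\E\xi'^{\,5t/4}\;\E\xi''^{\,5t/4}\big)^{4/5}(\E\xi^{5t})^{1/5},\\
\E\xi'^{\,5t/4}\le(\E\xi'^{\,t})^{15/16}(\E\xi'^{\,5t})^{1/16},
\end{eqnarray}
and likewise for $\xi''$. The moments of order $5t$ are at most $(Lr)^C$. Hence there are $C_0\ge1$ and $\gamma_0\le\frac14$ such that
\begin{equation}\label{Rec}
a(r)\le(Lr)^{C_0}\Big(\max_{r/4\le r'\le r/2}a(r')^{3/2}+\exp(-r^{\gamma_0}/L^{C_0})\Big).
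\end{equation}

\noindent{\it Step 2: the initial scale.} Let $|x-y|=r\ge12$ and $m=\lfloor\sqrt r/2\rfloor$, and assume $\delta\le1/(8r)$. Write $D=D_1+D_2$, where $D_1$ keeps the blocks of range at most $m$. Iterating $G=F+D_2G+D_1G$ gives
\begin{equation}
G=\sum_{j<m}D_1^j(F+D_2G)+D_1^mG.
\end{equation}
Consider the event that $\|D_1(u,v)\|\le\delta$ whenever $|u-x|\le m^2$. Its complement has probability at most $Cr^3\delta$. On this event the relevant rows of $D_1$ have sums at most $(2m+1)^2\delta\le\frac12$, so
\begin{equation}
\fl\|G(x,y)\|\le\max_{|u-x|\le m^2}\Big(2\|F(u,y)\|+2\|(D_2G)(u,y)\|+2^{-m}\|G(u,y)\|\Big).
\end{equation}
Here $|u-y|\ge3r/4$, and $D_2$ contains only blocks of range greater than $m$. Since $F$ and $D$ are decaying and $G$ is tame, the right side is $\prec r$, with exponent $t$. On the complementary event we use the Cauchy-Schwarz inequality and tameness. Altogether,
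\begin{equation}\label{Init}
a(r)\le(Lr)^C\big(\exp(-r^\gamma/L^C)+\delta^{1/2}\big).
\end{equation}

\noindent{\it Step 3: the induction.} Let $b(r)=(Lr)^{4C_0}a(r)$ and $r_0=L^{C_1}$. For $C_1$ large and $r\ge r_0$, Eq.~\ref{Rec} implies
\begin{equation}\label{Rec2}
b(r)\le\frac12\max_{r/4\le r'\le r/2}b(r')^{3/2}+\frac12\exp\big(-(r/4r_0)^{\gamma_0}\big).
\end{equation}
Enlarge $C_1$ if necessary, and then take $\delta\le L^{-C_2}$ with $C_2$ large. Eq.~\ref{Init} then gives $b(r)\le e^{-1}$ for $r_0\le r\le4r_0$. So the bound
\begin{equation}
b(r)\le\exp\big(-(r/4r_0)^{\gamma_0}\big)
\end{equation}
holds on this range. It extends to all $r\ge r_0$ by Eq.~\ref{Rec2}, because $4^{\gamma_0}\le\sqrt2<\frac32$. For $r<r_0$, tameness gives $a(r)\le L^C$. Thus $G$ is decaying.\qed

\subsection{Invariance of the spin-Chern number}

Call a model \emph{regular} if both $H$ and $M$ are localized at $0$. Theorem~\ref{Main} shows that regularity is an open condition, so no uniformity of the localization bounds along a deformation has to be assumed.

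\begin{theorem}\label{Inv}
Let $H(s)$, $s\in[0,1]$, be a path of models that is continuous in $\|\cdot\|_2$ and satisfies (W$_K$) and (SO$_K$) with a fixed $K$. The set of $s$ for which $H(s)$ is regular is open. On each of its connected components, $C_s$ is a constant integer.
\end{theorem}

\proof
If $H(s_0)$ is regular, apply Theorem~\ref{Main} with $H^0=H(s_0)$, $I=\{0\}$, and $\eps\le\eps_0$ so small that $K\le\exp(\eps^{-c})$. All nearby $H(s)$ are regular and have the same spin-Chern number.\qed

\section{Applications}

\subsection{Weak Rashba coupling at strong disorder}

We return to Eq.~\ref{KMdis}, with $\lambda_{\rm SO}$, $E_F$ and the law of $V$ fixed. The disorder strength $W$ is arbitrary.

\begin{corollary}\label{Rashba}
Suppose that the model with $\lambda=W'=0$ is localized at the Fermi level, and let $C_\uparrow$ be the Chern number of its spin-up sector. There are $c,\lambda_0>0$ such that, for $0<|\lambda|\le\lambda_0$ and $0\le W'\le|\lambda|$,
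\begin{equation}
\Ch(P_\theta^\pm)=\pm C_\uparrow
\end{equation}
for all $\theta\in[-\frac12,\frac12]$ outside a set of measure $\exp(-|\lambda|^{-c})$. If $W'\ge\exp(-|\lambda|^{-c})$, the model is regular and $C_s=C_\uparrow$.
\end{corollary}

\proof
Apply Theorem~\ref{Main} with $\eps=C|\lambda|$. The constant in (W$_K$) is fixed, and the one in (SO$_K$), needed only for the last claim, is $CW'^{-4}$. Take $c$ smaller than in the Theorem.\qed

\medskip
The case $W'=0$ is the Kane-Mele model with scalar disorder only. Lemma~\ref{Compare} i), used at $\theta=\pm\frac12$ together with Eq.~\ref{MM0}, also shows that the density of states of $M$ in $[-\frac12,\frac12)$ is at most $C|\lambda|^{1/C}$. The states that close the spin gap are thus rare at small $\lambda$, which is consistent with their absence from finite samples.

\subsection{A topological phase with both gaps closed}

The next example involves no localization hypothesis. Fix $\lambda\ne0$ and $E_F$ such that the clean model has both gaps open and $|C_s|=1$. Fix any $W>2\,\dist(E_F,\spec\,H_{\rm KM})$. Let each value of $V$ be uniform on $[-W/2,W/2]$ with probability $p$, and uniform on $[-p,p]$ otherwise. Put $W'=p$.

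\begin{corollary}\label{Example}
For all small $p>0$, the point $0$ lies almost surely in the spectra of both $H$ and $M$. Nevertheless the model is regular and $|C_s|=1$.
\end{corollary}

\proof
The first claim is Proposition~\ref{NoGap}. For the second, take the clean model as reference in Theorem~\ref{Main}, with $\eps=C\sqrt p$ and $K=Cp^{-4}$.\qed

\subsection{The role of the hypotheses}

The exceptional set in Theorem~\ref{Main} ii) cannot be removed, and it can contain zero. Take two orbitals per cell, with Pauli matrices ${\bm\tau}$, and no hopping between cells. On the cell $x$ let $H=v_x+\lambda\tau_y\sigma_x$, with $v_x$ uniform on $[-1,1]$. This model commutes with $T$ and satisfies (W$_K$). At $\lambda=0$ it is localized and conserves spin. On a cell with $|v_x|<|\lambda|$, however, $P$ is a spectral projector of $\tau_y\sigma_x$, which anticommutes with $\sigma_z$. So $P\sigma P$ vanishes there, and $0$ is an eigenvalue of $M$ for every $\lambda\ne0$.

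Nor does localization of $H$ alone imply localization of $M$ at zero. Take the model of Corollary~\ref{Example} and rotate all spins about the $x$ axis by an angle going from $0$ to $\pi$. This is the deformation discussed for gapped systems in Ref.~\cite{Prodan09}. It preserves (W$_K$), (SO$_K$) and the localization of $H$. Both ends of the path are regular, and they have opposite spin-Chern numbers. By Theorem~\ref{Inv}, $M$ fails to be localized at $0$ for some intermediate angle. A transition of this kind, with the mobility gap of $H$ open, was seen numerically in Refs.~\cite{Xu,Tyner}.

\section{Conclusions}

We asked whether the spin gap survives strong disorder, and whether the spin-Chern number needs it. Both answers are negative. In the Kane-Mele model, rare regions close the spin gap together with the energy gap. Yet in a neighborhood of every spin-conserving model with a mobility gap, and of every model with both gaps open, $P\sigma_zP$ is localized at all but a tiny set of thresholds, and its spectral projectors carry quantized Chern numbers. With a random part in the spin-orbit hopping, this holds at the threshold zero, and the invariant is constant along every path of regular models.

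Two questions remain open. One is whether a scalar potential that is independent on each site suffices for the threshold zero in the Kane-Mele model. By our argument, a bound like that of Lemma~\ref{Apriori} iii) is all that is missing. The other is whether, at fixed Rashba coupling, the phase with $|C_s|=1$ extends all the way to the metallic region.

\end{document}
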